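\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\MAJ}{\mathsf{MAJ}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\ind}{\mathbf{1}}

\title{Learning from Label Proportions with Unrestricted Hypotheses:\\
Majorities are Hard, ORs are Easy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In learning from label proportions (LLP), examples arrive in bags and the learner is told only the fraction of positive labels in each bag. Halfspaces and ORs are known to be NP-hard to LLP learn from bags of size $2$, but only when the hypothesis must have a prescribed simple form. We remove this restriction and find that the two classes behave in opposite ways.

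Our main result is that, assuming the subexponential hardness of Learning with Errors (LWE), no polynomial time algorithm can weakly LLP learn halfspaces, whatever hypothesis it outputs. Given noiseless pairs of points that have opposite labels under a majority of some of the coordinates, it cannot separate more than a $(1/2+o(1))$-fraction of the pairs, which is what random guessing achieves. Random guessing is likewise optimal on balanced bags of every even size. In particular, we obtain the first inapproximability for LLP learning halfspaces using polynomial thresholds, a case left open by Guruswami and Saket.

In contrast, we give a polynomial time algorithm that LLP learns ORs from bags of size at most $2$ to any accuracy. Its hypothesis is a depth-three circuit with $O(d^2)$ gates that satisfies all the training bags. The previous guarantee was a fraction $2/5+\Omega(1/d)$.
\end{abstract}

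\section{Introduction}

A PAC learner~\cite{Valiant} sees a label for every training example. In many applications the labels are private or expensive, and only aggregates are released. \emph{Learning from label proportions} (LLP) models this situation. The training set consists of \emph{bags} of points, each with the average of its labels, and the learner has to produce a classifier for individual points. A classifier \emph{satisfies} a bag if it reproduces this average. Bags of size $1$ give back PAC learning, where halfspaces and ORs are easy to learn.

Bags of size $2$ already cause difficulty. Saket~\cite{Saket21} showed how to satisfy $2/5$ of any collection of bags of size at most $2$ that is consistent with a halfspace, and $1/2$ of them if all have label proportion $1/2$. He also proved that it is NP-hard to beat $1/2$ using a function of constantly many halfspaces, even when the target is an $\OR$, and later lowered this to $4/9$ for mixed proportions~\cite{Saket22}. Guruswami and Saket~\cite{GS23} proved that, for $\OR$ targets, it is NP-hard to satisfy any constant fraction using a CNF with constantly many clauses, and to beat $1/2$ using a DNF of constant width.

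Each of these results rules out one family of hypotheses. As noted in \cite{GS23}, no inapproximability was known for LLP learning halfspaces using polynomial thresholds. The distinction matters, since in PAC learning a larger hypothesis class often turns an NP-hard problem into an easy one. The underlying question is therefore the following.

\smallskip
\noindent\emph{Is learning from small bags inherently harder than PAC learning, or is the difficulty only in how the hypothesis is represented?}

\smallskip
\noindent
We answer it for both classes, and the answers differ. For halfspaces the difficulty is inherent. This is so even for \emph{majorities} $\MAJ_S:\{0,1\}^d\to\{0,1\}$, where $\MAJ_S(\mathbf{x})=1$ iff $\sum_{i\in S}x_i>|S|/2$. For even $q$ let
\[
\alpha_q:=\binom{q}{q/2}2^{-q},\qquad\text{so that }\alpha_2=1/2 .
\]
A $q$-wise independent hash function satisfies any $q$-sized bag of label proportion $1/2$ with probability $\alpha_q$. Our main theorem says that efficient learners can do essentially no better.

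\begin{theorem}\label{thm:main}
Assume that LWE is subexponentially hard (Assumption~\ref{ass:sub}), and fix an even $q\ge2$. No algorithm running in time $2^{(\log d)^{1.05}}$ LLP learns majorities over $\{0,1\}^d$ to accuracy $\alpha_q+2^{-(\log d)^{0.05}}$ from $q$-sized bags of label proportion $1/2$. The algorithm may output an arbitrary circuit.
\end{theorem}

The theorem is proved in Sec.~\ref{sec:main}. Its bags have no noise: one majority satisfies all of them. For $q=2$ it may seem surprising, because \emph{whether} two points get the same label from a halfspace is a quadratic threshold function of the pair, and so can be learnt by linear programming. The hard part is to turn such comparisons into labels. For the optimization problem studied in \cite{Saket21,Saket22,GS23} we get the following consequence.

\begin{corollary}\label{cor:ptf}
Under Assumption~\ref{ass:sub}, for any constants $\delta>0$ and $k\in\Z^+$, no randomized polynomial time algorithm, given a collection of $2$-sized bags of label proportion $1/2$ consistent with a majority, finds a degree-$k$ polynomial threshold function satisfying a $(1/2+\delta)$-fraction of them. The same holds for every efficiently evaluable hypothesis class of VC dimension $\poly(d)$.
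\end{corollary}

To rule out learning to high accuracy, the usual polynomial hardness of LWE is enough. This has a short proof, given in Sec.~\ref{sec:warm}.

\begin{theorem}\label{thm:warm}
Under Assumption~\ref{ass:poly}, no algorithm LLP learns majorities from $2$-sized bags to accuracy $1-\varepsilon$ in time $\poly(d,1/\varepsilon)$, even if it may output an arbitrary circuit.
\end{theorem}

The hard instances of \cite{Saket21,GS23} discussed above have $\OR$ targets, so one might expect Theorem~\ref{thm:main} to extend to ORs. It does not. For ORs on bags of size $2$, the difficulty lies entirely in the representation.

\begin{theorem}\label{thm:or}
There is a deterministic polynomial time algorithm which, given bags of size at most $2$ over $\{0,1\}^d$ consistent with an $\OR$ of literals, outputs a depth-three circuit with $O(d^2)$ gates that satisfies all of them. It LLP learns ORs from such bags to accuracy $1-\varepsilon$, with probability $1-\delta$, using $O((d^2+\log(1/\delta))/\varepsilon)$ bags.
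\end{theorem}

This is proved in Sec.~\ref{sec:or}, where we also extend polynomial time learnability to $k$-DNFs and $k$-CNFs for constant $k$. The best previous guarantee for ORs was $2/5+\Omega(1/d)$~\cite{Saket21}. The bag size cannot be increased. On unit vectors, satisfying $3$-sized bags of proportion $1/3$ by any hypothesis is the NP-complete problem of monotone $1$-in-$3$ SAT~\cite{GJ}.

\subsection{Previous Related Work}

The closest works are \cite{Saket21,Saket22,GS23}. Besides the results above, \cite{Saket22} gives a $(1/12)$-approximation for bags of size at most $3$, and a $(1/q+o(1))$-factor NP-hardness against functions of constantly many halfspaces for bags of size at most $q$. Our lower bounds apply to all hypotheses but rest on a cryptographic assumption, as is usual for such bounds. They do not give NP-hardness, and the factor $\alpha_q$ is shown to be optimal only for bags of proportion $1/2$.

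Positive results are known under assumptions on the distribution. Brahmbhatt, Saket and Raghuveer~\cite{BSR23} learn halfspaces from random bags of Gaussian points. Khanna, Padaki and Waingarten~\cite{KPW26} study the related task of finding a balanced cut that keeps given pairs together. They prove NP-hardness for halfspace cuts and give an algorithm using polynomial thresholds for Gaussian-like marginals. Fish and Reyzin~\cite{FR17} prove hardness in a different LLP model, where the goal is to match one overall proportion.

Hardness of learning halfspaces by arbitrary hypotheses is known when the labels are noisy. Daniely~\cite{Daniely} derived it from random XOR formulas, and Diakonikolas, Kane, Manurangsi and Ren~\cite{DKMR22} and Tiegel~\cite{Tiegel} from lattice problems. From the last two works we borrow the idea of reading an LWE sample with a low degree polynomial that fails only on a rare event, and then passing to monomials. There the failures become label noise. Our main task is to remove that noise altogether. We also use linear forms that are confined to a shift of the integers, as in continuous LWE~\cite{BRST21,GVV22}, and a sparse-key form of the dual Regev encryption of \cite{GPV08}. Tables indexed by possible values of the secret appear in Vardi's hardness of learning juntas~\cite{Vardi26}.

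\subsection{Overview of Our Techniques}

{\bf Proof of Theorem~\ref{thm:warm}.} Both reductions follow one template. Fix a graph $H$ that is not bipartite. A point encodes a vertex $x$ together with a string $\omega$. A bag is made by choosing an edge $\{x,z\}$, letting $\omega$ be an encryption of this edge, and outputting the points $(\omega,x)$ and $(\omega,z)$. If $\omega$ were independent of the edge, a hypothesis would just select a cut of $H$ for each $\omega$, so its accuracy would be at most the max-cut value of $H$. By the security of the encryption, the same bound holds for efficient learners.

It remains to design a halfspace, depending on the secret key, that \emph{always} separates the endpoints of the encrypted edge. An LWE sample gives a linear form $\ell$ in the (suitably encoded) key, with $|\ell|\le n$, whose fractional part we control. We can thus keep $\ell$ away from any one chosen threshold. Moving the threshold slowly around a long odd cycle proves the theorem.

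\medskip\noindent
{\bf Proof of Theorem~\ref{thm:main}.} Now $H$ must have max-cut value close to $1/2$. We take an expander with no short odd cycles. Each edge $f$ gets a form $\ell_f$, which is close to a half-integer if $f$ is the chosen edge and close to an integer otherwise. A nonnegative polynomial $P$ of degree about $n^{0.85}$ recognizes the chosen edge, except that it also fires on edges that \emph{overflow}, meaning that $|\ell_f|$ is unusually large. We cannot afford a degree large enough to avoid this. Overflows are rare, but the learner will see many of them.

The main idea is to make overflows harmless. Every overflowing edge emits a wave on $H$ that alternates in sign and fades linearly over a long distance $L$. This is possible since $H$ is locally bipartite. Let $W_x$ be the sum of the waves at $x$. With overwhelming probability far fewer than $L$ edges overflow, so $W_x\approx -W_y$ on \emph{every} edge $\{x,y\}$. The label of $x$ is essentially the sign of
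\[
\sum_{y\sim x}P(\ell_{xy})\,(W_x-W_y).
\]
If no edge at $x$ overflows, the chosen edge dominates this sum. If one does, then the waves are strong at $x$ and all the terms have the same sign, so it does not matter which edge was chosen. For this to work the waves must never cancel at the chosen edge. We ensure that by giving them amplitudes that are linear forms in a second key, and controlling the fractional part of the relevant combination.

\medskip\noindent
{\bf Proof of Theorem~\ref{thm:or}.} The algorithm collects pairs of literals that cannot both occur in the target. For a point $X$, let $X^\perp$ be the set of literals known to conflict with every literal true at $X$. Once the known conflicts are closed under a simple inference rule, the two points $X,Z$ of any bag with proportion $1/2$ satisfy $X^{\perp\perp}=Z^\perp$ and $Z^{\perp\perp}=X^\perp$, and these two sets differ. So each point determines, on its own, the same two sets in opposite orders. Comparing them lexicographically gives opposite labels.

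\section{Preliminaries}

\subsection{Problem Definitions}

For a bag $B\subseteq\{0,1\}^d$ and $h:\{0,1\}^d\to\{0,1\}$, let $\sigma(B,h)$ be the average of $h$ over $B$. The \emph{accuracy} of $h$ on a distribution $\mc D$ over pairs $(B,\sigma)$ is
\[
\acc_{\mc D}(h):=\Pr_{(B,\sigma)\leftarrow\mc D}[\sigma(B,h)=\sigma].
\]
We call $\mc D$ \emph{consistent} with $h^*$ if $\acc_{\mc D}(h^*)=1$. An algorithm \emph{LLP learns} a class to accuracy $\alpha$ from bags of a given type if, for every distribution on such bags that is consistent with a function in the class, it takes independent samples and with probability at least $2/3$ outputs a circuit of accuracy at least $\alpha$. Throughout, $q$ is a constant, $n$ is sufficiently large, and $\lfloor\cdot\rceil$ denotes rounding to a nearest integer.

\subsection{Learning with Errors}

Let $Q$ be the least prime above $n^2$. Let $\chi$ be the discrete Gaussian on $\Z$ of width $c\sqrt n$, for a large constant $c$. The only property of $\chi$ that we use is
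\begin{equation}\label{eq:noise}
\Pr_{\eta\leftarrow\chi}\big[|\eta|>Q/\sqrt n\big]\le e^{-n}.
\end{equation}
The LWE problem~\cite{Regev} is to distinguish independent samples $(a,\langle a,s\rangle+\eta)\in\Z_Q^n\times\Z_Q$ from uniform ones. Here $s\in\Z_Q^n$ is uniform and common to all samples, $a$ is uniform, and $\eta\leftarrow\chi$. The distinguisher may request as many samples as its running time allows.

\begin{assumption}\label{ass:poly}
No polynomial time algorithm solves LWE with constant advantage for all large $n$.
\end{assumption}

\begin{assumption}\label{ass:sub}
No $2^{O(n^{0.9})}$ time algorithm solves LWE with advantage $2^{-O(n^{0.9})}$ for all large $n$.
\end{assumption}

The latter is a special case of \cite[Assumption 2.4]{DKMR22}, which postulates the same for every exponent below $1$. It is supported by Regev's quantum reduction~\cite{Regev} from worst-case lattice problems with polynomial approximation factors, for which the best known algorithms take time $2^{\Omega(n)}$.

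For $a\in\Z_Q$, let $\fr(a)$ be the number in $(-1/2,1/2)$ congruent to $a/Q$ modulo $1$. Note that $\fr(-a)=-\fr(a)$ and $\fr(a+b)\equiv\fr(a)+\fr(b)\pmod 1$. For $(a,b)\in\Z_Q^n\times\Z_Q$ define
\begin{equation}\label{eq:ell}
\ell(a,b):=\sum_{j=1}^n\fr(a_js_j)-\fr(b).
\end{equation}
Then $|\ell(a,b)|\le n-1$ and $\ell(a,b)\equiv(\langle a,s\rangle-b)/Q\pmod 1$. Moreover, $\ell(a,b)$ is an affine function of the $nQ$ Boolean variables $\xi_{j,\alpha}:=\ind[s_j=\alpha]$, whose coefficients depend only on $(a,b)$ and lie in $[-1/2,1/2]$.

\subsection{From Polynomials to Majorities}

In our reductions a point represents a polynomial, and the target evaluates that polynomial at the secret key.

\begin{lemma}\label{lem:enc}
Let $\mc M$ be a set of monomials in Boolean variables, let $Y\ge1$ and $0<\gamma\le1$, and put $Z=\lceil|\mc M|Y/\gamma\rceil$ and $d_0=2Z|\mc M|$. There is a map $\Enc$, taking linear combinations $A$ of $\mc M$ with rational coefficients in $[-Y,Y]$ to $\{0,1\}^{d_0}$ and computable in time polynomial in $d_0$ and its input length, with the following property. For every Boolean assignment $\xi$ there is $S\subseteq[d_0]$ such that, for all $A$ with $|A(\xi)|\ge\gamma$, we have $\MAJ_S(\Enc(A))=\ind[A(\xi)>0]$.
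\end{lemma}
\begin{proof}
For $m\in\mc M$ with coefficient $A_m$, let $z_m=\lfloor|\mc M|A_m/\gamma\rceil\in[-Z,Z]$. Give $m$ a block of $2Z$ coordinates and set the first $Z+z_m$ of them to $1$. Let $S$ be the union of the blocks with $m(\xi)=1$. The number of ones in $S$ minus $|S|/2$ equals $\sum_{m(\xi)=1}z_m$. This is within $|\mc M|/2$ of $|\mc M|A(\xi)/\gamma$, which has absolute value at least $|\mc M|$.
\end{proof}

\subsection{Tail Bounds}

\begin{lemma}[Hoeffding's inequality]\label{lem:hoeff}
If $X$ is a sum of $m$ independent random variables, each confined to an interval of length $1$, then $\Pr[|X-\mathbb{E}X|\ge u]\le2\exp(-2u^2/m)$ for all $u>0$.
\end{lemma}

\section{Hardness of LLP Learning Majorities to High Accuracy}\label{sec:warm}

This section proves Theorem~\ref{thm:warm}.

\subsection{Hardness Reduction}

Let $L=16n$ and consider the cycle on $\{0,1,\dots,L\}$, which has odd length. For $\omega=(a,b)$ and a vertex $x$ let
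\[
A_x:=(-1)^x\big(\ell(a,b)-n+x/8\big),
\]
an affine function of the variables $\xi_{j,\alpha}$ with coefficients in $[-2n,2n]$. The point $X(\omega,x)$ is $\Enc(A_x)$, with $\gamma=1/4$, followed by the name of $x$ in binary. Its dimension is $d=\poly(n)$. Each input sample $(a,b')$ is turned into a bag as follows.
\begin{enumerate}
\item Choose an edge of the cycle uniformly at random.
\item If it is $\{x,x+1\}$ with $0\le x<L$, let $b=b'+\lfloor Q(x/8-1/2)\rceil$. If it is $\{L,0\}$, let $b=b'$.
\item With $\omega=(a,b)$, output the points of the two endpoints, with label proportion $1/2$.
\end{enumerate}

\noindent{\bf YES Case.} Suppose that $b'=\langle a,s\rangle+\eta$ with $|\eta|\le Q/\sqrt n$, and write $\ell=\ell(a,b)$. For the edge $\{x,x+1\}$, the number $\ell-n+x/8$ is within $1/100$ of $\Z+1/2$. Adding $1/8$ does not change its sign, so $A_x$ and $A_{x+1}$ have opposite signs, and both have absolute value at least $1/4$. For the edge $\{L,0\}$ we have $A_0=\ell-n\le-1$ and $A_L=\ell+n\ge1$. By Lemma~\ref{lem:enc} and \eqref{eq:noise}, the bag distribution is within statistical distance $e^{-n}$ of one that is consistent with a majority.

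\subsection{NO Case}

If $(a,b')$ is uniform, then $\omega$ is independent of the edge. For each $\omega$, any hypothesis gives equal labels to the endpoints of some edge of the odd cycle. So every hypothesis has accuracy at most $1-1/(L+1)$.

Now run a supposed learner with $\varepsilon=1/(4(L+1))$, rejecting if it exceeds its time bound. Accept if its output fails on at most a $2\varepsilon$-fraction of $n^3$ fresh bags. By Lemma~\ref{lem:hoeff}, we accept LWE samples with probability at least $2/3-o(1)$ and uniform samples with probability $o(1)$. This contradicts Assumption~\ref{ass:poly}.\qed

\section{Hardness of Weakly LLP Learning Majorities}\label{sec:main}

We prove the following theorem, and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:ptf} from it in Sec.~\ref{sec:finish}.

\begin{theorem}\label{thm:red}
Fix an even $q\ge2$. For all large $n$ there are $d$ with $n\le d\le2^{O(n^{0.85}\log n)}$ and a randomized construction, succeeding with probability $1-o(1)$, of two distributions $\mc D$ and $\mc D_0$ on $q$-sized bags over $\{0,1\}^d$ of label proportion $1/2$, such that:\\
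\textnormal{YES Case:} $\mc D$ is within statistical distance $\exp(-n^{0.91})$ of a distribution on such bags that is consistent with a majority.\\
\textnormal{NO Case:} Every $h:\{0,1\}^d\to\{0,1\}$ has $\acc_{\mc D_0}(h)\le\alpha_q+q\,2^{-n^{0.05}}$.\\
\textnormal{Indistinguishability:} Under Assumption~\ref{ass:sub}, no $2^{O(n^{0.9})}$ time algorithm distinguishes samples of $\mc D$ from samples of $\mc D_0$ with constant advantage for all large $n$. The advantage is averaged over the construction.
\end{theorem}

We use the parameters
\begin{gather*}
r=\lceil n^{0.2}\rceil,\qquad t=\frac{n}{4r},\qquad M=\lceil n^{0.32}\rceil,\qquad L=20rM,\\
\lambda=\lceil n^{0.05}\rceil,\qquad\Delta=2^{4\lambda},\qquad D=Q^{\lceil2n/r\rceil},\qquad\kappa=\frac1{100r}.
\end{gather*}
Here $t$ is the overflow threshold, $M$ bounds the number of overflows, and $L$ is the length of a wave.

\subsection{A Graph and Two Polynomials}

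Our graph is a random Cayley graph, as in \cite{AR94}.

\begin{lemma}\label{lem:graph}
There is a randomized $\poly(\Delta^{L})$ time algorithm which aborts with probability $o(1)$, and otherwise outputs a connected $\Delta$-regular graph $H=(V,E)$ with $|V|=\Delta^{2L+1}$ such that:
\begin{enumerate}
\item[(i)] $H$ has no closed walk of odd length less than $2L$.
\item[(ii)] If $\rho:V\to\{0,1\}$ has mean $\mu$ and $(x,z)$ is a uniformly random directed edge, then $(\rho(x),\rho(z))$ is within statistical distance $2^{-\lambda}$ of two independent bits of mean $\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V=\F_2^{4\lambda(2L+1)}$ and choose $\Delta$ generators independently and uniformly. There are at most $\Delta^{2L}$ nonempty sets of at most $2L$ generators, so with probability at least $1-1/\Delta$ none of them sums to zero. Then the Cayley graph is simple and $\Delta$-regular. It satisfies (i), because the generators used an odd number of times in an odd closed walk form a nonempty set with sum zero.

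Each nontrivial eigenvalue of the normalized adjacency matrix is an average of $\Delta$ independent random signs. By Lemma~\ref{lem:hoeff} it exceeds $2^{-\lambda}$ in absolute value with probability at most $2\exp(-2^{2\lambda-1})$, which is $o(1/|V|)$. If none does, then $H$ is connected and $|\Pr[\rho(x)=\rho(z)=1]-\mu^2|\le2^{-\lambda}\mu(1-\mu)$. Both marginals have mean $\mu$, so the other three outcomes deviate by the same amount, which gives (ii). The algorithm checks the two conditions and aborts if either fails.
\end{proof}

Fix such an $H$, and note that $\log|E|=O(\lambda L)=O(n^{0.57})$. The wave centered at $v\in V$ takes at $x$ the value
\[
\psi_x(v):=(-1)^{\dist(x,v)}\max\{0,\,1-\dist(x,v)/L\}.
\]
For adjacent $x,y$ and every $v$,
\begin{equation}\label{eq:wave}
|\psi_x(v)+\psi_y(v)|\le1/L.
\end{equation}
This is clear if the two distances to $v$ differ by one. If both equal $j$, there is a closed walk of length $2j+1$, so $j\ge L$ and both terms vanish.

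Next we construct a bounded polynomial $F$ that detects overflows, and an unbounded polynomial $P$ that decrypts. The binomial amplification used for $F$ is standard; see e.g.\ \cite{DGJSV}.

\begin{lemma}\label{lem:polys}
There are univariate rational polynomials $F$ and $P$, computable in time $\poly(n)$, of degree $O(n^{0.85})$ and with coefficients bounded by $2^{O(n^{0.85})}$, such that for all $\ell\in[-n,n]$:
\begin{enumerate}
\item[(F)] $0\le F(\ell)\le1$. If $|\ell|\le t$ then $F(\ell)\le1/|E|$. If $|\ell|\ge16t$ then $F(\ell)\ge1/2$.
\item[(P)] $P(\ell)\ge0$. If $\ell$ is within $1/100$ of $\Z+1/2$ then $P(\ell)\ge1$. If $\ell$ is within $1/100$ of $\Z$ and $|\ell|\le16t$, then $P(\ell)\le\Delta^{-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
With $T_r$ the Chebyshev polynomial, define the polynomial $K(u)=(1-T_r(1-2u^2))/(2r^2u^2)$, of degree $2r-2$. For $u=\sin\theta$ with $|\theta|\le\pi/2$ it equals $\sin^2(r\theta)/(r\sin\theta)^2$. Hence $0\le K\le1$ on $[-1,1]$, and $K(u)\le1/16$ when $4/r\le|u|\le1$. When $|u|\le1/(4r)$, the bound $|\theta|\le\pi|u|/2$ gives
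\[
\frac{\sin r\theta}{r\sin\theta}\ge1-\frac{r^2\theta^2}{6}\ge1-\frac{r^2u^2}{2}\ge\frac{31}{32},
\]
so $K(u)\ge15/16$. Let $p=\lceil\log_2|E|\rceil$ and $J(w)=\sum_{j\ge p/2}\binom pj w^j(1-w)^{p-j}$. This polynomial maps $[0,1]$ into $[0,1]$. On $[0,1/16]$ it is at most $2^p16^{-p/2}=2^{-p}$, and similarly on $[15/16,1]$ it is at least $1-2^{-p}$. So $F(\ell)=J(1-K(\ell/n))$ satisfies (F). Its degree is $O(rp)=O(n^{0.77})$ and its coefficients are at most $2^{O(rp)}$.

The Taylor polynomial of $\sin(\pi\ell)$ of degree $\lceil600t\rceil$ has error $o(1)$ on $[-32t,32t]$. Round its coefficients to $\poly(n)$ bits to get a polynomial $\Theta$ with error at most $1/100$ there. Put
\[
P(\ell)=(2\Theta(\ell))^{10\lambda}+(\ell/32t)^{10\lambda}.
\]
Near $\Z+1/2$, the first term is at least $1$ if $|\ell|\le32t$, and the second is at least $1$ otherwise. Near $\Z$ and for $|\ell|\le16t$, both bases are at most $1/2$ in absolute value, so $P(\ell)\le2\cdot2^{-10\lambda}\le\Delta^{-2}$. The degree is $O(t\lambda)=O(n^{0.85})$. The absolute values of the coefficients of $\Theta$ sum to $O(1)$, so the coefficients of $P$ are at most $2^{O(\lambda)}$.
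\end{proof}

\subsection{Hardness Reduction}

{\bf Keys.} Choose $s\in\Z_Q^n$ and $\tau\in[D]^r$ uniformly. Choose vectors $R_{j,\beta}\in\Z_Q^n$, for $j\in[r]$ and $\beta\in[D]$, uniformly subject to
\begin{equation}\label{eq:key}
\sum_{j=1}^rR_{j,\tau_j}=0 .
\end{equation}
These are chosen once and shared by all bags.

\medskip\noindent
{\bf Points.} Let $I=E\cup\{f':f\in E\}$ consist of two copies of the edge set. A \emph{string} $\omega$ consists of a pair $(a_f,b_f)\in\Z_Q^n\times\Z_Q$ for each $f\in E$, and a table $G_i:[r]\times[D]\to\Z_Q$ for each $i\in I$. Together with the keys it determines the numbers
\[
\ell_f:=\ell(a_f,b_f)\in[-n,n],\qquad g_i:=\sum_{j=1}^r\fr(G_i(j,\tau_j))\in[-r/2,r/2].
\]
Designate one endpoint $f^+$ of each edge $f$. For $f=\{x,y\}$, let $o_{xy}=1$ if $x=f^+$ and $o_{xy}=-1$ otherwise. Define
\begin{align}
W_x&:=\sum_{f\in E}\psi_x(f^+)\,F(\ell_f)\,g_f&&\text{for }x\in V,\notag\\
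C_{xy}&:=W_x-W_y+\kappa\,o_{xy}\,g_{f'}&&\text{for }f=\{x,y\}\in E,\label{eq:defs}\\
A_x&:=\sum_{f=\{x,y\}\in E}P(\ell_f)\,C_{xy}&&\text{for }x\in V.\notag
\end{align}
Observe that $C_{yx}=-C_{xy}$.

Each $g_i$ is a linear function of the $rD$ Boolean variables $\zeta_{j,\beta}:=\ind[\tau_j=\beta]$. Therefore $A_x$ is a polynomial in $(\xi,\zeta)$ \emph{whose coefficients depend on $\omega$ and $x$ but not on the keys}. It is linear in $\zeta$ and has degree at most $k:=\deg F+\deg P=O(n^{0.85})$ in $\xi$. There are at most $(nQ+1)^k\,rD=2^{O(n^{0.85}\log n)}$ such monomials. The sum of the absolute values of the coefficients is submultiplicative, and is at most $nQ$ for $\ell_f$ and at most $rD$ for $g_i$. So for every $\omega$ the coefficients of $A_x$ are bounded by some $Y=2^{O(n^{0.85}\log n)}$.

The point $X(\omega,x)$ is $\Enc(A_x)$, with $\gamma=\kappa/8$, followed by the name of $x$ in binary. Its dimension $d$, and the time needed to compute it from $(\omega,x)$, are $2^{O(n^{0.85}\log n)}$.

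\medskip\noindent
{\bf Bags.} Let $\bar Q=(Q+1)/2$. A bag of $\mc D$ is sampled as follows, with all errors $\eta$ drawn independently from $\chi$.
\begin{enumerate}
\item Choose $q/2$ independent uniform edges, conditioned on endpoints of different edges being at distance more than $2L$. Call this set $E^*$.
\item For each $f\in E$, choose $a_f$ uniformly and let $b_f=\langle a_f,s\rangle+\eta_f+\bar Q\cdot\ind[f\in E^*]$.
\item For each $e\in E^*$, choose $v_e\in\Z_Q^n$ uniformly and form the table
\[
U_e(j,\beta)=\langle R_{j,\beta},v_e\rangle+\eta_{e,j,\beta}+\bar Q\cdot\ind[j=1].
\]
\item For each $e=\{x,z\}\in E^*$ with $x=e^+$, use \eqref{eq:defs} to write $C_{xz}=\sum_{i\in I}c^e_i\,g_i$. That is,
\[
c^e_f=(\psi_x(f^+)-\psi_z(f^+))F(\ell_f)\ \text{ for }f\in E,\qquad c^e_{e'}=\kappa,
\]
and all other $c^e_i$ are zero. The \emph{pivot} $i(e)$ is the first index maximizing $|c^e_i|$.
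\item Choose all tables $G_i$ other than the pivots uniformly. Then, for each $e\in E^*$, set
\begin{equation}\label{eq:pivot}
G_{i(e)}(j,\beta)=U_e(j,\beta)-\Big\lfloor Q\sum_{i\ne i(e)}\frac{c^e_i}{c^e_{i(e)}}\,\fr(G_i(j,\beta))\Big\rceil\pmod Q .
\end{equation}
\item Output the $q$ points $X(\omega,x)$, for $x$ an endpoint of an edge of $E^*$, with label proportion $1/2$.
\end{enumerate}
If $c^e_f\neq0$ then $f^+$ is within distance $L$ of an endpoint of $e$. So the vectors $c^e$, for $e\in E^*$, have disjoint supports. Hence the pivots are distinct, and no pivot table occurs with a nonzero coefficient on the right side of \eqref{eq:pivot}. Note that the sampler uses $s$ and $R$, but not $\tau$.

The distribution $\mc D_0$ uses Steps 1 and 6 with a uniformly random string $\omega$ that is independent of $E^*$.

\subsection{YES Case}

Fix any keys. Call a run of the sampler \emph{good} if all its errors are at most $Q/\sqrt n$ in absolute value, and fewer than $M$ edges have $|\ell_f|>t$.

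\begin{lemma}\label{lem:good}
A run is good with probability at least $1-\exp(-n^{0.91})$.
\end{lemma}
\begin{proof}
There are $|E|+qrD/2=2^{O(n^{0.8}\log n)}$ errors, so by \eqref{eq:noise} the first condition fails with probability at most $e^{-n/2}$. If $|\ell_f|>t$ then $|\sum_j\fr(a_{f,j}s_j)|>t-1/2$. These sums are independent for different $f$, and each consists of $n$ independent symmetric terms in $[-1/2,1/2]$. Since $2t^2/n=(1-o(1))n^{0.6}/8$, Lemma~\ref{lem:hoeff} bounds the probability for one edge by $\exp(-n^{0.6}/10)$. As $\log|E|=O(n^{0.57})$, the second condition fails with probability at most
\[
\big(|E|\exp(-n^{0.6}/10)\big)^M\le\exp(-n^{0.92}/20).\qedhere
\]
\end{proof}

The next lemma shows that the waves never cancel at a chosen edge.

\begin{lemma}\label{lem:margin}
In a good run, every $e=\{x,z\}\in E^*$ has $|C_{xz}|\ge\frac14\max_i|c^e_i|$.
\end{lemma}
\begin{proof}
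We may take $x=e^+$. Let $c^*=c^e_{i(e)}$. By \eqref{eq:pivot}, for all $j$ and $\beta$ the number $\sum_{i\in I}(c^e_i/c^*)\fr(G_i(j,\beta))$ is within $1/(2Q)$ of $U_e(j,\beta)/Q$ modulo $1$. Put $\beta=\tau_j$ and sum over $j$. The first expression sums to $C_{xz}/c^*$. By \eqref{eq:key},
\[
\sum_jU_e(j,\tau_j)=\bar Q+\sum_j\eta_{e,j,\tau_j}\pmod Q .
\]
So $C_{xz}/c^*$ is within $(r+1)/(2Q)+r/\sqrt n\le1/4$ of $\Z+1/2$, and thus has absolute value at least $1/4$.
\end{proof}

\begin{lemma}\label{lem:sign}
In a good run, let $x$ be either endpoint of an edge $e=\{x,z\}\in E^*$. Then $A_x$ has the same sign as $C_{xz}$, and $|A_x|\ge\kappa/8$.
\end{lemma}
\begin{proof}
By Step 2, $\ell_e$ is within $1/100$ of $\Z+1/2$, so $P(\ell_e)\ge1$. The other edges $f$ at $x$ are not in $E^*$, so for them $\ell_f$ is within $1/100$ of $\Z$.

By (F) and goodness, $\sum_{f\in E}F(\ell_f)\le(M-1)+1=M$. Hence $|W_v|\le rM/2$ for all $v\in V$. By \eqref{eq:wave}, every neighbor $y$ of $x$ has $|W_x+W_y|\le rM/(2L)=1/40$. Consequently, for every neighbor $y$ of $x$,
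\begin{equation}\label{eq:close}
|C_{xy}|\le2rM\qquad\text{and}\qquad|C_{xy}-C_{xz}|\le|W_y-W_z|+\kappa r\le\tfrac1{20}+\tfrac1{100}<\tfrac18 .
\end{equation}

\smallskip\noindent
{\bf Case I: some edge $f$ at $x$ has $|\ell_f|\ge16t$.} Then $F(\ell_f)\ge1/2$. Since $\dist(x,f^+)\le1$, \eqref{eq:wave} gives
\[
|\psi_x(f^+)-\psi_z(f^+)|\ge2|\psi_x(f^+)|-1/L\ge2-3/L\ge1 .
\]
So $|c^e_f|\ge1/2$, and $|C_{xz}|\ge1/8$ by Lemma~\ref{lem:margin}. By \eqref{eq:close}, every $C_{xy}$ has the sign of $C_{xz}$. As $P\ge0$ and $P(\ell_e)\ge1$, the sum $A_x$ has this sign too, and $|A_x|\ge1/8$.

\smallskip\noindent
{\bf Case II: every edge $f$ at $x$ has $|\ell_f|<16t$.} By (P) and \eqref{eq:close}, the terms of $A_x$ with $f\ne e$ have total absolute value at most $\Delta\cdot\Delta^{-2}\cdot2rM\le\kappa/8$. Since $c^e_{e'}=\kappa$, Lemma~\ref{lem:margin} shows that the remaining term $P(\ell_e)C_{xz}$ has absolute value at least $\kappa/4$.
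\end{proof}

Let $\MAJ_S$ be the majority that Lemma~\ref{lem:enc} associates with the assignment $(\xi,\zeta)$ given by the keys. Since $C_{zx}=-C_{xz}$, Lemma~\ref{lem:sign} shows that in a good run $\MAJ_S$ labels exactly one endpoint of each edge of $E^*$ with $1$. So $\mc D$, conditioned on the run being good, is consistent with $\MAJ_S$. With Lemma~\ref{lem:good} this proves the YES case.

\subsection{NO Case}

Fix any $h$ and any string $\omega$. Let $\rho(x)=h(X(\omega,x))$, and let $\mu$ be its mean over $V$. Under $\mc D_0$, the set $E^*$ is independent of $\omega$.

First ignore the conditioning in Step 1. By Lemma~\ref{lem:graph}(ii), the sum of $\rho$ over the $q$ endpoints is within statistical distance $(q/2)2^{-\lambda}$ of a binomial variable with parameters $q$ and $\mu$. Such a variable equals $q/2$ with probability $\binom q{q/2}(\mu(1-\mu))^{q/2}\le\alpha_q$.

A ball of radius $2L$ contains at most $2\Delta^{2L}=2|V|/\Delta$ vertices. So two independent edges violate the condition of Step 1 with probability at most $8/\Delta$, and the conditioning changes probabilities by at most $q^2/\Delta\le(q/2)2^{-\lambda}$. Averaging over $\omega$ gives $\acc_{\mc D_0}(h)\le\alpha_q+q2^{-\lambda}$.

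\subsection{Indistinguishability}

Consider a distinguisher that runs in time $2^{O(n^{0.9})}$ on $N=2^{O(n^{0.9})}$ bags. We pass from $\mc D$ to $\mc D_0$ through three hybrids. Each of them can be sampled, including the choice of $H$, in time $2^{O(n^{0.9})}$.

\medskip\noindent
{\bf Hybrid 1: $R$ is uniform.} Since the sampler does not use $\tau$, only the marginal distribution of $R$ matters. Its density with respect to the uniform distribution is
\[
Q^nD^{-r}\cdot\Big|\Big\{\tau\in[D]^r:\sum_jR_{j,\tau_j}=0\Big\}\Big| .
\]
For uniform $R$, the sums belonging to two different $\tau$ are uniform and independent. So the density has mean $1$ and variance at most $Q^nD^{-r}\le Q^{-n}$. The change is therefore at most $Q^{-n/2}$ in statistical distance.

\medskip\noindent
{\bf Hybrid 2: the tables $U_e$ are also uniform.} Replace the $Nq/2$ tables one at a time. The pairs $(R_{j,\beta},\langle R_{j,\beta},v_e\rangle+\eta_{e,j,\beta})$ of a single table are $rD$ LWE samples with secret $v_e$. Given either these or uniform pairs, we can choose $s$ ourselves and generate everything else. Planting the challenge at a uniformly random one of the $Nq/2$ positions turns advantage $\delta$ between Hybrids 1 and 2 into advantage $2\delta/(Nq)$ for LWE.

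In Hybrid 2, each pivot table is an independent uniform table shifted by a function of the other data. So all the $G_i$ are uniform and independent of each other, of $E^*$, and of the pairs $(a_f,b_f)$. We may thus skip Steps 3--5 and draw the tables uniformly. Now $s$ is used only in Step 2.

\medskip\noindent
{\bf Hybrid 3: the values $b_f$ are also uniform.} The pairs $(a_f,\langle a_f,s\rangle+\eta_f)$ in all the bags are $N|E|$ LWE samples with secret $s$. So any advantage between Hybrids 2 and 3 is an equal advantage for LWE. Hybrid 3 consists of $N$ independent bags of $\mc D_0$.

\medskip
If the distinguisher has constant advantage, then so it does across one of the last two steps. Running one of the two reductions at random, we solve LWE in time $2^{O(n^{0.9})}$ with advantage $2^{-O(n^{0.9})}$. This contradicts Assumption~\ref{ass:sub} and completes the proof of Theorem~\ref{thm:red}.

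\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:ptf}}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that such a learner exists. We have $\log d=O(n^{0.85}\log n)$ and $0.85\cdot1.05<0.9$, so its running time is at most $N_0:=\lceil2^{n^{0.9}}\rceil$. Also $\varepsilon:=2^{-(\log d)^{0.05}}\ge2^{-n^{0.045}}$, so $q2^{-n^{0.05}}\le\varepsilon/4$.

Given $2N_0$ bags, run the learner on the first $N_0$, rejecting if it does not output a circuit in time. Accept if the circuit satisfies at least an $(\alpha_q+\varepsilon/2)$-fraction of the other $N_0$ bags. If the bags come from $\mc D$, they are jointly within distance $2N_0\exp(-n^{0.91})=o(1)$ of samples from a distribution consistent with a majority. By Lemma~\ref{lem:hoeff} we then accept with probability at least $2/3-o(1)$. If they come from $\mc D_0$, the circuit has accuracy at most $\alpha_q+\varepsilon/4$, and we accept with probability $o(1)$. This contradicts Theorem~\ref{thm:red}.
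\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ptf}]
Degree-$k$ polynomial thresholds have VC dimension $d^{O(k)}$. For any class of VC dimension $\poly(d)$, the number of patterns of satisfied bags on $m$ pairs is at most the number of labelings of $2m$ points. By the Vapnik--Chervonenkis theorem~\cite{VC}, with probability $1-o(1)$ a sample of $\poly(d)/\delta^2$ bags estimates the accuracy of every hypothesis in the class to within $\delta/2$. Running the supposed algorithm on this sample would LLP learn majorities to accuracy $1/2+\delta/2$ in polynomial time, contradicting Theorem~\ref{thm:main} for $q=2$.
\end{proof}

\section{LLP Learning ORs from Bags of Size Two}\label{sec:or}

This section proves Theorem~\ref{thm:or}. Let $\Lambda$ be the set of the $2d$ literals, in a fixed order. Identify a point with the set $X\subseteq\Lambda$ of literals that are true at it. The target is the $\OR$ of an unknown $S\subseteq\Lambda$, so $X$ is positive iff $X$ meets $S$.

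The algorithm maintains a symmetric relation $\mc R\subseteq\Lambda\times\Lambda$, in which loops are allowed. For $X\subseteq\Lambda$ let
\[
X^\perp:=\{j\in\Lambda:(i,j)\in\mc R\text{ for all }i\in X\}.
\]
This is the polarity of $\mc R$ in the sense of Birkhoff~\cite{Birkhoff}. It reverses inclusions, and $X\times Z\subseteq\mc R$ iff $Z\subseteq X^\perp$.

Start with $\mc R=\emptyset$. Apply the following rules, always adding the transposed pairs as well, until none of them enlarges $\mc R$.
\begin{enumerate}
\item For a point $X$ in a bag of proportion $0$, add $X\times\Lambda$.
\item For a point $X$ in a bag of proportion $1$, add $X^\perp\times\Lambda$.
\item For a bag $\{X,Z\}$ of proportion $1/2$, add $X\times Z$ and $X^\perp\times Z^\perp$.
\end{enumerate}
The relation grows at most $4d^2$ times, so this takes polynomial time. Using the final $\mc R$, output the hypothesis
\[
h(X)=1\iff X^\perp\ne X^{\perp\perp}\text{ and the first literal on which they differ lies in }X^{\perp\perp}.
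\]

\begin{lemma}\label{lem:sound}
At all times $\mc R$ is disjoint from $S\times S$. In particular, if $X$ meets $S$ then $X^\perp$ does not.
\end{lemma}
\begin{proof}
The second statement follows from the first. For the first, by induction it suffices to check that each added product has a factor disjoint from $S$. In Rule 1 this factor is $X$. In Rule 2, $X$ meets $S$, so it is $X^\perp$. In Rule 3 we may assume that $X$ meets $S$ and $Z$ does not, and the factors are $Z$ and $X^\perp$.
\end{proof}

\begin{lemma}\label{lem:sat}
The hypothesis $h$ satisfies all the bags.
\end{lemma}
\begin{proof}
If $X$ is in a bag of proportion $0$, then $X^\perp=\Lambda$ by Rule 1, so $h(X)=0$. If $X$ is in a bag of proportion $1$, then $X^{\perp\perp}=\Lambda$ by Rule 2. Also $S\ne\emptyset$, so $X^\perp\ne\Lambda$ by Lemma~\ref{lem:sound}. Hence $h(X)=1$.

Now let $\{X,Z\}$ have proportion $1/2$. From $X\times Z\subseteq\mc R$ we get $Z\subseteq X^\perp$, and hence $X^{\perp\perp}\subseteq Z^\perp$. From $X^\perp\times Z^\perp\subseteq\mc R$ we get $Z^\perp\subseteq X^{\perp\perp}$. Therefore
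\[
X^{\perp\perp}=Z^\perp\qquad\text{and, by symmetry,}\qquad Z^{\perp\perp}=X^\perp .
\]
Say that $X$ is the positive point. Then $Z^\perp\supseteq X$ meets $S$ while $X^\perp$ does not, so $X^\perp\ne Z^\perp$. The first literal on which these two sets differ lies in exactly one of them. So exactly one of $h(X)$ and $h(Z)$ equals $1$.
\end{proof}

To write $h$ as a circuit, let $\Gamma_j$ be the $\OR$ of the literals $i$ with $(i,j)\notin\mc R$. Then $j\notin X^\perp$ iff $\Gamma_j$ holds at $X$, and $j\in X^{\perp\perp}$ iff $\Gamma_i$ holds for all $i$ with $(i,j)\notin\mc R$. Now $h(X)=1$ iff some $j$ lies in $X^{\perp\perp}\setminus X^\perp$ and no earlier $j'$ lies in $X^\perp\setminus X^{\perp\perp}$. That is,
\[
h=\bigvee_{j\in\Lambda}\Big(\Gamma_j\ \wedge\bigwedge_{i:(i,j)\notin\mc R}\Gamma_i\ \wedge\ \bigwedge_{j'<j}\ \bigwedge_{i:(i,j')\notin\mc R}(\Gamma_{j'}\vee\Gamma_i)\Big).
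\]
This is an $\OR$ of $2d$ CNFs that together use $O(d^2)$ distinct clauses.

There are at most $2^{4d^2}$ possible relations $\mc R$, and hence at most that many hypotheses. One of accuracy below $1-\varepsilon$ satisfies $m$ independent bags with probability at most $e^{-\varepsilon m}$. By a union bound (Occam's razor~\cite{BEHW}), $m=O((d^2+\log(1/\delta))/\varepsilon)$ bags suffice. This proves Theorem~\ref{thm:or}.

Finally, the argument used only that the target is an $\OR$ of features from a known list $\Lambda$. Taking $\Lambda$ to be the conjunctions of at most $k$ literals, we LLP learn $k$-DNFs from bags of size at most $2$ in time $\poly(d^k,1/\varepsilon,\log(1/\delta))$. Replacing each proportion $\sigma$ by $1-\sigma$ and negating the output does the same for $k$-CNFs.

\end{document}
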